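\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}

\title{Large Deviations for a Non-Centered Wishart Matrix\\ with a Non-Scalar Perturbation}
\author{Claude}
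\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singular values of a deterministic matrix plus a real or complex Gaussian matrix, for any limiting ratio of the dimensions. Their empirical measures satisfy a large deviation principle with a good rate function exactly when those of the deterministic matrix converge weakly. For a scalar perturbation, Hardy and Kuijlaars expressed the rate function through a constrained vector equilibrium problem. We extend this to all compactly supported limit laws obeying a unimodality condition, which for asymptotically square matrices is ordinary unimodality. The rate function is again the minimum of a quadratic functional, where the auxiliary measure is replaced by a function on the half-plane lying between explicit obstacles. We also show that a functional of the original form exists only for point masses, and that the new description fails for a law with two atoms.
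\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

For invariant ensembles, the cost of a deviation of the spectral measure is a logarithmic energy in an external field \cite{BAG,HP}. Adding a deterministic matrix destroys the product form of the eigenvalue density. A large deviation principle (LDP) can then be obtained dynamically, as was done for Hermitian matrices by Cabanal-Duvillard and Guionnet \cite{CDG} and by Guionnet and Zeitouni \cite{GZ}. The resulting rate function, predicted by Matytsin \cite{Mat}, is the infimum of a non-quadratic action over paths of measures. This problem has been solved explicitly in only a few cases; Maillard and Mourrat \cite{MM} list them and give a numerical scheme for the general one.

Hardy and Kuijlaars \cite{HK} found a perturbed model whose rate function remains within potential theory. For a complex Wishart matrix with a scalar perturbation and a fixed difference of dimensions, they proved a LDP governed by a vector equilibrium problem with an upper constraint. They pointed out that the LDP for other perturbations was open, and asked when the dynamical rate function reduces to an equilibrium problem. The LDP was later proved by Guionnet and Huang \cite{GH}, under a second moment assumption on the perturbation and with a dynamical rate function.

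The main purpose of this work is to obtain a quadratic, potential theoretic rate function for an infinite dimensional class of perturbations, for real as well as complex matrices and for every limiting ratio of the dimensions.

\subsection{Non-centered Wishart random matrix}

Let $M=M_N\geq N$ satisfy $M/N\to1+\alpha$ with $\alpha\in[0,\infty)$. Matrices are real if $\beta=1$ and complex if $\beta=2$. We consider
\[
X=A_N+Z,
\]
where $A_N$ is a deterministic $M\times N$ matrix and $Z$ has density proportional to $e^{-\frac{\beta N}{2}\tr Z^*Z}$. If $Y$ has singular values $s_1,\ldots,s_N$, we write $\mu_Y=\frac1N\sum_i\delta_{s_i}$, and we set
\[
\mu^N=\mu_X,\qquad \rho_N=\mu_{A_N}.
\]
These belong to the space $\M_1(\R_+)$ of probability measures on $[0,\infty)$, which carries the weak topology. The spectral measure of $X^*X$ is the image of $\mu^N$ by $s\mapsto s^2$. We need the logarithmic energy in both variables,
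\[
I(\mu)=\iint\log\frac1{|s-t|}\,d\mu(s)d\mu(t),\qquad
I_2(\mu)=\iint\log\frac1{|s^2-t^2|}\,d\mu(s)d\mu(t).
\]

Suppose that $\beta=2$, that $M-N$ is fixed and that $\rho_N=\delta_a$ with $a>0$. The theorem of \cite{HK} says that the rate function is, up to a constant,
\begin{equation}\label{HK}
\inf_\nu\Big\{I_2(\mu)-\iint\log\frac1{|s^2-u|}\,d\mu(s)d\nu(u)+I(\nu)+\int(s^2-2as)\,d\mu(s)\Big\},
\end{equation}
where $\nu$ has mass $1/2$ on $(-\infty,0]$ and density at most $\frac a\pi|u|^{-1/2}$.

\subsection{Statement of the results}

We first settle when a LDP holds. This is a short consequence of \cite{GH}, whose moment assumption it removes.

\begin{theorem}\label{general}
The sequence $(\mu^N)_N$ satisfies a LDP on $\M_1(\R_+)$ in the scale $\beta N^2/2$ with a good rate function if and only if $\rho_N$ converges weakly to some $\rho\in\M_1(\R_+)$. The rate function $\I_\rho$ depends only on $\rho$ and $\alpha$.
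\end{theorem}

Our main theorem computes $\I_\rho$ for the following laws.

\begin{definition}
A probability measure $\rho$ with support $[\ua,\oa]\subset\R_+$ is \emph{$\alpha$-unimodal}, with mode $a_0\in[\ua,\oa]$, if $\rho=\rho(\{a_0\})\delta_{a_0}+f(a)da$, where
\[
\pi^2f(a)^2+\frac{\alpha^2}{a^2}\ \text{ is non-decreasing on }(\ua,a_0),\qquad
f\ \text{ is non-increasing on }(a_0,\oa).
\]
\end{definition}

For $\alpha=0$, the regime of \cite{HK}, these are all the compactly supported unimodal laws on $\R_+$. For every $\alpha$, the class contains the point masses and all non-increasing densities on compact intervals. No smoothness is required.

For $z=x+iy$ in the open upper half-plane $\C_+$, put
\[
j(a,z)=\Big|\im\sqrt{4z^2+\alpha^2/a^2}\,\Big|,\qquad
k_a(z)=-\alpha\arctan\frac y{|x|}-\int_0^aj(t,z)\,dt,
\]
and introduce two obstacles
\begin{equation}\label{obstacles}
\psi_-=\min_{\ua\leq a\leq a_0}\big\{\pi\rho([0,a))+k_a\big\},\qquad
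\psi_+=\max_{a_0\leq a\leq\oa}\big\{\pi\rho([0,a])+k_a\big\}.
\end{equation}
When $\alpha=0$ we have $k_a=-2ay$, so that $\psi_\pm$ are Legendre transforms of the convex and concave parts of the distribution function of $\rho$. Let $\K$ be the convex set of continuous functions $v:\C_+\to\R$ such that
\begin{equation}\label{constraints}
\psi_-\leq v\leq\psi_+\quad\text{on }\C_+,\qquad v(iy)\leq-\frac{\pi\alpha}2\quad\text{for }y>0.
\end{equation}
With $F_\mu(x)=\mu((-\infty,x])$, consider for $v\in\K$ the functional
\begin{equation}\label{formal}
\frac12I_2(\mu)+\int\big(s^2-\alpha\log s\big)d\mu(s)+\frac1{2\pi}\iint_{\C_+}|\nabla v|^2\,dxdy,
\qquad v=\pi F_\mu\ \text{ on }\R.
\end{equation}
The Dirichlet integral contains an infinite constant. It is removed in Section \ref{ratesection}, and the resulting functional is called $\J(\mu,v)$.

\begin{theorem}\label{main}
Let $\beta\in\{1,2\}$ and $\alpha\geq0$. Assume that $\rho_N$ converges weakly to an $\alpha$-unimodal law $\rho$.
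\begin{itemize}
\item[\rm(a)] $\J$ is strictly convex where it is finite, and has a unique minimizer $(\mu^*,v^*)$ on $\M_1(\R_+)\times\K$.
\item[\rm(b)] $(\mu^N)_N$ satisfies a LDP in the scale $\beta N^2/2$ with good rate function
\[
\I_\rho(\mu)=\min_{v\in\K}\J(\mu,v)-\J(\mu^*,v^*).
\]
\end{itemize}
In particular $\mu^N\to\mu^*$ almost surely.
\end{theorem}

One may ask whether the form of \eqref{HK} could have been kept, and whether some hypothesis on $\rho$ is needed. In \eqref{HK}, the measure $\mu$ enters through $I_2(\mu)$ and affine terms. Any infimum of this kind is $I_2$ plus a concave function, whatever the number of auxiliary measures, their supports, fields and constraints. On the other hand, \eqref{formal} is $\frac12(I+I_2)$ plus a convex function of $(\mu,v)$. Its minimum in $v$ is therefore $\frac12(I+I_2)$ plus a convex function, whatever the obstacles. The next result thus answers both questions.

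\begin{theorem}\label{nogo}
Let $\mathcal C$ be the set of laws with bounded density and compact support in $(0,\infty)$.
\begin{itemize}
\item[\rm(a)] If $\rho$ has compact support and is not a point mass, then $\I_\rho-I_2$ is not concave on $\mathcal C$.
\item[\rm(b)] If $\alpha=0$ and $\rho=\frac12(\delta_1+\delta_3)$, then $\I_\rho-\frac12(I+I_2)$ is not convex on $\mathcal C$.
\end{itemize}
\end{theorem}

\subsection{Examples and variations}

\subsubsection{Scalar perturbations}
For $\rho=\delta_a$ and $\alpha=0$, the obstacles $\psi_\pm$ are harmonic and only the constraint on the imaginary axis is active. Under the substitution $\pi\nu([-y^2,0])=v(iy)+2ay$, it is the integrated form of the constraint in \eqref{HK}. Theorem \ref{main} also covers scalar perturbations with $\alpha>0$, a case discussed without proof in \cite[Section 1.4.2]{HK}.

\subsubsection{Equispaced singular values}
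Let $\alpha=0$ and let $\rho$ be uniform on $[0,\ell]$, with $a_0=0$. By Propositions \ref{solution} and \ref{energy} below, the optimal $v$ equals $\pi-\int\arg(\cosh2\ell z-\cosh2\ell s)\,d\mu(s)$ for $x>0$, $y<\pi/(2\ell)$, and vanishes elsewhere. Up to a constant,
\[
\I_\rho(\mu)=\frac12I_2(\mu)+\frac12\iint\log\frac1{|\cosh2\ell s-\cosh2\ell t|}\,d\mu(s)d\mu(t)+\int s^2d\mu(s).
\]
This is the Wishart analogue of the functional of Claeys and Wang \cite{CW}.

\subsubsection{Unbounded laws}
Conditioning on $[0,K]$ preserves the monotonicity conditions of the definition. For an unbounded law that satisfies them, formula \eqref{gamma} below expresses $\I_\rho$ as a limit of the rate functions of Theorem \ref{main}.

\subsection{Open problems}

We do not obtain a potential theoretic formula for laws with several modes. We expect that the half-plane must then be replaced by a branched covering whose branch points depend on $\mu$. It would also be interesting to characterize the laws $\rho$ for which $\I_\rho-\frac12(I+I_2)$ is convex.

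\subsection{Strategy of the proof}

Section \ref{sec:general} proves Theorem \ref{general} and reduces the computation of $\I_\rho$ to that of a spherical integral. In Section \ref{sec:obstacle} we solve the obstacle problem for fixed $\mu$, by means of three measures subject to upper constraints, and we define $\J$.

The Coulomb gas representation of \cite{HK} is not used. Instead, we show in Section \ref{sec:proof} that the exponential of the value of the obstacle problem is an approximate eigenfunction of the matrix Laplacian, and that its growth at infinity singles out the spherical integral. Both facts come from a family of conservation laws, see Lemma \ref{conservation}. This is where unimodality is used. Theorem \ref{nogo} is proved in Section \ref{sec:nogo}.

The use of the eigenfunction equation and of the associated complex Burgers equation goes back to Matytsin \cite{Mat}. Integrating the unknown of a free boundary problem to obtain an obstacle problem is an idea of Baiocchi \cite{Bai}, and the upper constraints are inequalities of Lewy--Stampacchia type \cite{LS}.

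\medskip\noindent\textbf{Notation.}
We write $m_n(\mu)$ for the moments of $\mu$, $Q_\mu$ for its quantile function, and $T_*\mu$ for its image by $s\mapsto Ts$. We set $\langle\rho,\mu\rangle=\int_0^1Q_\rho Q_\mu$. The Wasserstein distances are given by
\[
d_1(\mu,\mu')=\int|F_\mu-F_{\mu'}|\,dx,\qquad d_2(\rho,\mu)^2=m_2(\rho)+m_2(\mu)-2\langle\rho,\mu\rangle.
\]

\section{A LDP for an arbitrary perturbation}\label{sec:general}

With $U,V$ Haar distributed orthogonal or unitary matrices, let
\[
S_N(\mu_A,\mu_X)=\frac2{\beta N^2}\log\iint e^{\beta N\re\tr(A^*UXV)}\,dU\,dV.
\]
This function is symmetric. Taking $X,X'$ diagonal shows that
\begin{equation}\label{lipS}
|S_N(\mu_A,\mu_X)-S_N(\mu_A,\mu_{X'})|\leq2\|A\|\,d_1(\mu_X,\mu_{X'}),
\end{equation}
where $\|\cdot\|$ is the operator norm. We use two known results.

\begin{itemize}
\item If $A_N=0$, then $(\mu^N)_N$ satisfies a LDP in the scale $\beta N^2/2$ with good rate function $I_2(\mu)+\int(s^2-2\alpha\log s)d\mu-c_\alpha$, for a constant $c_\alpha$. This function is infinite when $m_2(\mu)=\infty$. See \cite[Section 5.5]{HP}.
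\item If $A_N,X_N$ are uniformly bounded and $\mu_{A_N}\to\rho$, $\mu_{X_N}\to\mu$ with $\rho,\mu\in\mathcal C$, then $S_N(\mu_{A_N},\mu_{X_N})$ has a limit $S(\rho,\mu)$, which depends on $\alpha$ but not on $\beta$. This is contained in \cite[Theorem 1.1]{GH}. We do not use the formula given there.
\end{itemize}

By \eqref{lipS} and density, $S$ extends to all compactly supported $\rho$ and all $\mu$ with finite mean, and it inherits \eqref{lipS}. The convergence holds whenever $\sup_N\|A_N\|<\infty$, $\mu_{A_N}\to\rho$ and $d_1(\mu_{X_N},\mu)\to0$.

\begin{proof}[Proof of Theorem \ref{general}]
Assume first that $\rho_N\to\rho$ and $\sup_N\|A_N\|<\infty$. The law of $\mu^N$ has density
\[
\exp\Big\{\tfrac{\beta N^2}2\big(S_N(\rho_N,\cdot)-m_2(\rho_N)\big)\Big\}
\]
with respect to its law in the centered case. For large $L$, both laws give probability at most $e^{-cLN^2}$ to $\{m_2>L\}$. The set $\{m_2\leq L\}$ is compact for $d_1$, so on this set $S_N(\rho_N,\cdot)$ converges uniformly to a weakly continuous function. Varadhan's lemma gives the LDP with good rate function
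\begin{equation}\label{rateS}
\I_\rho(\mu)=I_2(\mu)+\int(s^2-2\alpha\log s)\,d\mu+m_2(\rho)-S(\rho,\mu)-c_\alpha,
\end{equation}
understood as $+\infty$ if $m_2(\mu)=\infty$.

Now assume only that $\rho_N\to\rho$. Let $K\to\infty$ along a sequence avoiding the atoms of $\rho$, and let $\rho^K$ be $\rho$ conditioned on $[0,K]$. Move the singular values of $A_N$ that exceed $K$ into $[0,K]$, in such a way that the empirical measures tend to $\rho^K$. This modification has rank at most $N(\rho((K,\infty))+o(1))$. By interlacing, it changes $F_{\mu^N}$ uniformly by at most $\rho((K,\infty))+o(1)$. We thus have exponentially good approximations for the L\'evy metric, and \cite[Theorem 4.2.16]{DZ} gives a weak LDP with rate function
\begin{equation}\label{gamma}
\I_\rho(\mu)=\sup_{\delta>0}\,\liminf_{K\to\infty}\,\inf_{B_\delta(\mu)}\I_{\rho^K},
\end{equation}
where $B_\delta(\mu)$ is a L\'evy ball. For compactly supported $\rho$ this is again \eqref{rateS}. Moreover $d_2(\mu^N,\rho_N)^2\leq m_2(\mu_Z)$, and $\bigcup_N\{d_2(\cdot,\rho_N)^2\leq L\}$ is tight. Hence $(\mu^N)_N$ is exponentially tight, the LDP is full and $\I_\rho$ is good.

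Conversely, a LDP with a good rate function makes $(\mu^N)_N$ tight. Since $\|Z\|$ is bounded in probability, $(\rho_N)_N$ is tight too. All its limit points $\rho$ have the same $\I_\rho$. To see that this determines $\rho$, we may take $\beta=2$. When $\rho_N\to\rho$, the limit of $\mu^N$ is the rectangular free convolution of $\rho$ with the limit of $\mu_Z$ \cite{BG}. By Gaussian concentration at speed $N^2$, this measure is the only zero of $\I_\rho$. It determines $\rho$, because the rectangular $R$-transform is additive and injective \cite{BG}.
\end{proof}

\section{An obstacle problem in the half-plane}\label{sec:obstacle}

In this section and the next one, $\rho$ is $\alpha$-unimodal. We write $P\varphi$ for the Poisson extension of a function $\varphi$ on $\R$, and $h_\mu=\pi PF_\mu$. The Green potential of a measure $\tau$ on $\C_+$ and the density of its balayage onto $\R$ are
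\[
G\tau(z)=\int g(z,\zeta)\,d\tau(\zeta),\qquad
\widehat\tau(x)=\frac1\pi\int\frac{\im\zeta}{|x-\zeta|^2}\,d\tau(\zeta),
\]
where $g(z,\zeta)=\frac1{2\pi}\log|(z-\bar\zeta)/(z-\zeta)|$. Thus $\Delta G\tau=-\tau$ and $\int P\varphi\,d\tau=\int\varphi\,\widehat\tau\,dx$. The complex gradient
\[
w[v]=-\partial_yv-i\partial_xv
\]
is analytic where $v$ is harmonic. The maximum principle will always be applied to subharmonic functions that are bounded above, so countably many boundary points may be ignored.

\subsection{The upper constraints}

Since $j^2=\frac12(|4z^2+t|-\re(4z^2+t))$ with $t=\alpha^2/a^2$, we have
\begin{equation}\label{jmono}
\begin{gathered}
j^2\text{ is non-decreasing in }a,\qquad j^2+\alpha^2/a^2\text{ is non-increasing in }a,\\
4y^2-\alpha^2/a^2\leq j^2\leq4y^2.
\end{gathered}
\end{equation}
For $a>0$, differentiation shows that $k_a$ is harmonic off the slit $\gamma_a=\{iy:0<y\leq\alpha/(2a)\}$, with
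\[
w[k_a]=w_a(z):=z^{-1}\sqrt{4a^2z^2+\alpha^2},
\]
the root being taken in $\C_+$. For $a\geq0$, $\Delta k_a$ is the measure $\frac2y\sqrt{(\alpha^2-4a^2y^2)_+}\,dy$ on the imaginary axis. Therefore
\begin{equation}\label{ka}
0\leq\Delta k_a\leq\Delta k_0,\qquad k_0-2ay\leq k_a\leq-2ay.
\end{equation}
The last inequality is the maximum principle for $k_a+2ay$, which is bounded since $w_a=2a+O(|z|^{-2})$ at infinity.

The obstacles are locally Lipschitz, $\psi_+$ is subharmonic, and $\psi_--k_0$ is superharmonic. Let $\sigma_+=\Delta\psi_+$, and let $\sigma_-$ be the negative part of $\Delta\psi_-$. We have
\[
k_{a_0}\leq\psi_-\leq\psi_+\leq\pi+k_{a_0},\qquad \psi_-\leq k_0,\qquad\psi_+\geq\pi+k_{\oa}.
\]
The Riesz decomposition gives $G\sigma_+=\pi-2a_0y-\psi_+$, and shows that $\sigma_-$ is dominated by a measure with potential $\psi_--k_0+2a_0y$. So $G\sigma_\pm$ are continuous, and
\begin{equation}\label{sigmabounds}
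G\sigma_\pm\leq\min\big(\pi+\tfrac{\pi\alpha}2,\ 2\oa y-k_0\big),\qquad
\widehat\sigma_\pm(x)\leq2\oa+\frac\alpha{|x|}.
\end{equation}
The second bound follows from the first by Fatou's lemma applied to $G\sigma_\pm/y$.

The third upper constraint depends on a probability measure $\mu$ on $(0,\infty)$. Set
\[
b_\mu(z)=k_0(z)+\mathbf 1_{x>0}\Big(\pi-\int\arg(z^2-s^2)\,d\mu(s)\Big).
\]
This function equals $-\pi\alpha/2$ on the imaginary axis. Its Laplacian $\sigma_\mu$ lives on that axis, with density $2\alpha/y+\int2y(y^2+s^2)^{-1}d\mu(s)$, and
\begin{equation}\label{sigmamu}
G\sigma_\mu=h_\mu-b_\mu=-k_0+\int\arctan\frac y{|x|+s}\,d\mu(s),\qquad
\widehat\sigma_\mu(x)=\frac\alpha{|x|}+\int\frac{d\mu(s)}{|x|+s}.
\end{equation}

\subsection{Solution of the obstacle problem}

For $v\in\K$, the \emph{upper contact set} is the set where one of the two upper bounds in \eqref{constraints} is attained.

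\begin{proposition}\label{solution}
Let $\mu$ be a probability measure on $(0,\infty)$. There is a unique $v_\mu\in\K$ which is subharmonic on $\{v_\mu>\psi_-\}$, is superharmonic off its upper contact set, and tends to $\pi F_\mu$ at all but countably many real points. It has the following properties.
\begin{itemize}
\item[\rm(a)] $v_\mu=h_\mu-2a_0y-G\tau_\mu$ with $\tau_\mu=\tau^++\tau^\circ-\tau^-$, where $0\leq\tau^\pm\leq\sigma_\pm$ and $0\leq\tau^\circ\leq\sigma_\mu$. The measure $\tau^\pm$ lives on $\{v_\mu=\psi_\pm\}$, and $\tau^\circ$ lives on
\[
\Gamma_\mu=\{iy:\ v_\mu(iy)=-\pi\alpha/2\}.
\]
\item[\rm(b)] The function $p_\mu=b_\mu-v_\mu$ satisfies $0\leq p_\mu\leq2\oa y$.
\item[\rm(c)] $|v_\mu-v_{\mu'}|\leq\pi P|F_\mu-F_{\mu'}|$.
\item[\rm(d)] $v_\mu$ is Lipschitz on compact subsets of $\C_+$, with constants depending only on the subset, on $\alpha$ and on an upper bound for $\oa$.
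\end{itemize}
\end{proposition}

\begin{proof}
Identify the triples $(\tau^+,\tau^\circ,\tau^-)$ obeying the bounds in (a) with their densities with respect to $(\sigma_+,\sigma_\mu,\sigma_-)$. They form a convex, weak-$*$ compact set. For each of the three dominating measures $\sigma$, the potential $G\sigma$ is continuous, so $z\mapsto g(z,\cdot)\in L^1(\sigma)$ is continuous by Scheff\'e's lemma. Hence
\[
v=h_\mu-2a_0y-G(\tau^++\tau^\circ-\tau^-)
\]
depends continuously on the triple, for locally uniform convergence.

Attach to $\tau^+,\tau^\circ,\tau^-$ the inequalities $v\leq\psi_+$, $v(iy)\leq-\pi\alpha/2$, $v\geq\psi_-$ respectively. Map a triple to the set of all triples whose densities are $1$ where its $v$ violates the attached inequality, and $0$ where the inequality is strict. This map has non-empty convex values and a closed graph. By the Kakutani--Fan theorem \cite{Fan}, it has a fixed point.

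For the fixed point, each of the functions $v-\psi_+$, $v-b_\mu$ and $\psi_--v$ is subharmonic where it is positive. Indeed, on these three sets we have respectively
\[
(\tau^+,\tau^-)=(\sigma_+,0),\qquad(\tau^\circ,\tau^-)=(\sigma_\mu,0),\qquad(\tau^+,\tau^\circ,\tau^-)=(0,0,\sigma_-).
\]
The three functions are bounded above and have non-positive boundary values, so they are non-positive. This proves existence, (a), and $p_\mu\geq0$.

The function $b_\mu-k_0+k_{\oa}$ is subharmonic and obeys both upper bounds in \eqref{constraints}. Where it exceeds $v_\mu$, the latter is superharmonic. By the maximum principle it never does, and (b) follows from \eqref{ka}.

Where $v_\mu>v_{\mu'}$, the first function is subharmonic and the second is superharmonic. So $(v_\mu-v_{\mu'})_+$ is subharmonic and at most $\pi$. This gives (c) and uniqueness.

For (d), work in a disc where $\psi_-$ and $\min(\psi_+,b_\mu)$ are $L$-Lipschitz. For small $\zeta\in\C$, the same reasoning shows that $(v_\mu(\cdot+\zeta)-v_\mu-L|\zeta|)_+$ is subharmonic. By the sub-mean value property, it is at most $C|\zeta|\,\|\nabla v_\mu\|_{L^1}$ in a smaller disc. This local $L^1$ norm is controlled by (a), \eqref{sigmabounds} and \eqref{sigmamu}.
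\end{proof}

We record a consequence of (a):
\begin{equation}\label{sign}
(v_\mu-v)\,\tau_\mu\ \text{ is a positive measure for every }v\in\K.
\end{equation}

\subsection{The rate function}\label{ratesection}

Let $\M_*$ be the convex set of probability measures on $(0,\infty)$ with finite mean and
\[
\int_0^1F_\mu(x)\big(F_\mu(x)+\alpha\big)\frac{dx}x<\infty.
\]
Since $\int_0^1F_\mu F_{\mu'}\,dx/x=\iint\log^+(1/\max(s,t))\,d\mu\,d\mu'$, formula \eqref{rateS} shows that $\I_\rho=+\infty$ outside $\M_*$. The same identity, the Cauchy--Schwarz inequality and \eqref{sigmabounds}--\eqref{sigmamu} give
\begin{equation}\label{integrable}
\int P|F_\mu-F_{\mu'}|\,d(\sigma_++\sigma_-+\sigma_{\mu''})<\infty,\qquad\mu,\mu',\mu''\in\M_*.
\end{equation}

Fix a reference law $\mu_0$ with a smooth density supported in $[1,2]$. Write $v_0=v_{\mu_0}$, $\tau_0=\tau_{\mu_0}$ and
\[
R_\mu=2a_0+\widehat\tau_\mu.
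\]
Let $\Hh$ be the completion of $C_c^\infty(\C_+)$ for the norm $\|\nabla u\|_2$. If $\mu\in\M_*$, $v\in\K$ and
\[
u:=v-v_0-(h_\mu-h_{\mu_0})\in\Hh,
\]
which expresses the boundary condition in \eqref{formal}, we define
\begin{align}
\E(\mu,v)&=\frac1{2\pi}\|\nabla u\|_2^2+\frac1\pi\int(v_0-v)\,d\tau_0+\int_0^\infty R_{\mu_0}(F_\mu-F_{\mu_0})\,dx,\label{defE}\\
\J(\mu,v)&=\frac12I_2(\mu)+\int(s^2-\alpha\log s)\,d\mu+\frac12I(\mu)+\E(\mu,v).\label{defJ}
\end{align}
Otherwise we set $\E=\J=+\infty$. The middle term of \eqref{defE} lies in $[0,+\infty]$ by \eqref{sign}, and the last one is finite by \eqref{integrable}.

To see the link with \eqref{formal}, suppose that $v-v_0$ is Lipschitz, with bounded support away from the origin. Green's formula then gives
\[
\frac1{2\pi}\iint\big(|\nabla v|^2-|\nabla v_0|^2\big)\,dxdy=\frac12I(\mu)+\E(\mu,v)-\frac12I(\mu_0).
\]

Set $E(\mu)=\E(\mu,v_\mu)$, $u_\mu=v_\mu-v_0-(h_\mu-h_{\mu_0})$ and
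\begin{equation}\label{defW}
W(\mu)=-E(\mu)-\frac12\iint\log(s+t)\,d\mu\,d\mu-\alpha\int\log s\,d\mu,\qquad
\xi_\mu=R_\mu-\widehat\sigma_\mu.
\end{equation}

\begin{proposition}\label{energy}
Let $\mu,\mu'\in\M_*$.
\begin{itemize}
\item[\rm(a)] $v_\mu$ is the unique minimizer of $\E(\mu,\cdot)$ on $\K$, and
\begin{equation}\label{Eformula}
E(\mu)=2a_0\int(F_\mu-F_{\mu_0})\,dx-\frac1{2\pi}\int u_\mu\,d(\tau_\mu+\tau_0).
\end{equation}
\item[\rm(b)] $p_\mu(\cdot+i\eps)/\eps\to\xi_\mu$ in distributions on $(0,\infty)$ as $\eps\to0$. In particular $0\leq\xi_\mu\leq2\oa$ there.
\item[\rm(c)] With $\mu(t)=(1-t)\mu+t\mu'$,
\begin{equation}\label{gradient}
W(\mu')-W(\mu)=\int_0^1\!\!\int_0^\infty\xi_{\mu(t)}\,(F_\mu-F_{\mu'})\,dx\,dt.
\end{equation}
Hence $W$ extends to a $2\oa$-Lipschitz function for $d_1$ on the laws with finite mean.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{solution} (c), $|u_\mu|\leq2\pi P|F_\mu-F_{\mu_0}|$. So $u_\mu$ vanishes at infinity and is integrable for every $|\tau_{\mu''}|$, $\mu''\in\M_*$. By Proposition \ref{solution} (b) and \eqref{sigmamu}, it tends to zero uniformly as $y\to0$. The truncation $u^\eps=\operatorname{sgn}(u_\mu)(|u_\mu|-\eps)_+$ is therefore Lipschitz with compact support, and
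\[
\|\nabla u^\eps\|_2^2=-\int u^\eps\,d(\tau_\mu-\tau_0)
\]
stays bounded as $\eps\to0$. Thus $u_\mu\in\Hh$.

Choose compactly supported cutoffs $0\leq\chi_n\uparrow1$ with $|\nabla\chi_n|\leq1/y$, equal to $1$ on any given compact set for large $n$. By Hardy's inequality, $\chi_ne\to e$ in $\Hh$ for every $e\in\Hh$. If $e$ is also continuous, it follows that
\begin{equation}\label{parts}
\iint\nabla e\cdot\nabla u_\mu=-\lim_{n\to\infty}\int\chi_ne\,d(\tau_\mu-\tau_0).
\end{equation}
Since $\int(h_\mu-h_{\mu_0})d\tau_0=\pi\int(F_\mu-F_{\mu_0})\widehat\tau_0\,dx$, we have
\begin{equation}\label{Ealt}
E(\mu)=\frac1{2\pi}\|\nabla u_\mu\|_2^2-\frac1\pi\int u_\mu\,d\tau_0+2a_0\int(F_\mu-F_{\mu_0})\,dx,
\end{equation}
and \eqref{parts} yields \eqref{Eformula}. If $\E(\mu,v)<\infty$, then $e=v-v_\mu$ belongs to $\Hh\cap L^1(|\tau_0|)$. By \eqref{parts} and \eqref{sign},
\[
\E(\mu,v)-E(\mu)=\frac1{2\pi}\|\nabla e\|_2^2-\frac1\pi\lim_{n\to\infty}\int\chi_ne\,d\tau_\mu\geq\frac1{2\pi}\|\nabla e\|_2^2.
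\]
This proves (a).

For (b), note that $p_\mu=2a_0y+G(\tau_\mu-\sigma_\mu)$. Let $\varphi\in C_c(0,\infty)$, and let $J\subset(0,\infty)$ be a compact neighborhood of its support. The function $\zeta\mapsto\eps^{-1}\int\varphi(x)g(x+i\eps,\zeta)dx$ converges to $P\varphi$. It is bounded by $\|\varphi\|_\infty$, and by $C\im\zeta/(1+|\zeta|^2)$ away from $\Supp\varphi$. It is thus dominated by $CP\mathbf 1_J$, which is integrable by \eqref{sigmabounds}--\eqref{sigmamu}, and (b) follows.

For (c), apply \eqref{Ealt} and \eqref{parts} with $e=u_{\mu'}-u_\mu$ to get
\[
E(\mu')-E(\mu)=\frac1{2\pi}\|\nabla e\|_2^2+\frac1\pi\int(v_\mu-v_{\mu'})\,d\tau_\mu+\int R_\mu(F_{\mu'}-F_\mu)\,dx.
\]
The first two terms are non-negative. Hence $t\mapsto E(\mu(t))$ is convex on $[0,1]$, with the finite subgradient $\int R_{\mu(t)}(F_{\mu'}-F_\mu)dx$ at every $t$. By \eqref{sigmamu}, the last two terms of $W(\mu(t))$ have derivative $\int\widehat\sigma_{\mu(t)}(F_{\mu'}-F_\mu)dx$. Integration in $t$ gives \eqref{gradient}.
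\end{proof}

\subsection{Identification with the spherical integral}

The following result is proved in Section \ref{sec:proof}.

\begin{theorem}\label{identification}
If $\rho$ is $\alpha$-unimodal and $\mu$ has a finite mean, then $S(\rho,\mu)=W(\mu)-W(\delta_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Theorem \ref{identification} and \eqref{defW} in \eqref{rateS}. By Proposition \ref{energy} (a), the functions $\I_\rho$ and $\min_v\J(\cdot,v)$ differ by a constant on $\M_*$, and both are infinite elsewhere. Since $\I_\rho$ is good, it attains its minimum $0$. This gives (b) and the existence of a minimizer.

The energies $I$ and $I_2$ are strictly convex on laws with finite mean and finite energy. The functional $\E$ is convex, and strictly convex in $v$ for fixed $\mu$. This proves (a). The almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

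\section{Proof of Theorem \ref{identification}}\label{sec:proof}

We call $\rho$ \emph{regular} if $\ua>0$, $\rho$ has no atom, $0<\inf f\leq\sup f<\infty$ on $(\ua,\oa)$, and for some $\kappa>0$ the function $\pi^2f^2+\alpha^2/a^2-\kappa a$ is non-decreasing on $(\ua,a_0)$ while $f+\kappa a$ is non-increasing on $(a_0,\oa)$. We assume this until Section \ref{approx}. Since $S$ does not depend on $\beta$, we take $\beta=2$.

\subsection{Core of the proof}

For a complex $M\times N$ matrix $X$, set
\[
\Phi(X)=\exp\big\{N^2\big(W(\mu_X)-W(\delta_0)\big)\big\}.
\]
This function is locally Lipschitz and grows at most exponentially. We need two facts, whose proofs are deferred to Section \ref{deferred}.

\begin{lemma}\label{eigen}
There is a sequence $\eps_N\to0$ such that $|\Delta\Phi-4N^3m_2(\rho)\Phi|\leq\eps_NN^3\Phi$ in the sense of distributions on $\R^{2MN}$.
\end{lemma}

\begin{lemma}\label{growth}
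For every $\eps>0$ there is $C_\eps$ such that
\[
W(\mu)-W(\delta_0)\leq2\langle\rho,\mu\rangle+\eps\,m_2(\mu)^{1/2}+C_\eps
\]
for all $\mu$ with $m_2(\mu)<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{identification} for regular $\rho$]
We have $\frac d{dT}\Ex\Phi(X+\sqrt TZ)=\frac1{4N}\Ex\Delta\Phi(X+\sqrt TZ)$. So Lemma \ref{eigen} gives, for fixed $T$ and uniformly in $X$,
\begin{equation}\label{heat}
\Ex\,\Phi(X+\sqrt TZ)=\Phi(X)\,e^{N^2Tm_2(\rho)+o(N^2)}.
\end{equation}
Let $Y=Z/\sqrt T$, and let $\widetilde\Ex$ be the expectation tilted by $\Phi(TY)/\Ex\Phi(TY)$. The tilted law is bi-unitarily invariant. Shifting the Gaussian variable in \eqref{heat} and dividing by the case $X=0$, we find
\begin{equation}\label{mixture}
\Phi(X)=e^{-N^2m_2(\mu_X)/T+o(N^2)}\ \widetilde\Ex\,e^{N^2S_N(\mu_Y,\mu_X)}.
\end{equation}

Fix $K,\delta>0$ and write $D=d_2(\mu_Y,\rho)$, so that $m_2(\mu_Y)^{1/2}\leq D+\oa$. By \eqref{heat} at $X=0$ and Lemma \ref{growth},
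\[
\widetilde\Ex\big[e^{2KN^2D}\mathbf 1_{D\geq\delta}\big]\leq e^{o(N^2)}\Big(\frac{NT}\pi\Big)^{MN}\int_{D\geq\delta}e^{N^2(-TD^2+\eps T(D+\oa)+2KD+C_\eps)}\,dY.
\]
Choose $\eps$ such that $\eps(D+\oa)\leq D^2/4$ for $D\geq\delta$, and let $T\geq8+8K/\delta$. The bracket in the exponent is then at most
\[
-TD^2/2+C_\eps\leq-T\delta^2/4-m_2(\mu_Y)+2\oa^2+C_\eps.
\]
The expectation is thus at most
\[
\exp\big\{N^2\big((1+\alpha)\log T-T\delta^2/4+2\oa^2+C_\eps+o(1)\big)\big\}.
\]
For every large $T$ we conclude that $\widetilde\Ex\,e^{2KN^2D}\leq1+e^{2K\delta N^2}$ when $N$ is large.

Take $\|X\|\leq K$, and take empirical measures $\rho_N\to\rho$ supported in $[\ua,\oa]$. By \eqref{lipS},
\[
|S_N(\mu_Y,\mu_X)-S_N(\rho_N,\mu_X)|\leq2KD+o(1).
\]
Since also $\widetilde\Ex\,e^{-2KN^2D}\geq1/\widetilde\Ex\,e^{2KN^2D}$, formula \eqref{mixture} gives
\[
|W(\mu_X)-W(\delta_0)-S_N(\rho_N,\mu_X)|\leq K^2/T+2K\delta+o(1).
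\]
Letting $N\to\infty$, then $T\to\infty$, then $\delta\to0$ proves the theorem for compactly supported $\mu$. Both sides are continuous for $d_1$, so it holds in general.
\end{proof}

\subsection{Regularity and conservation laws}

In this subsection $\mu$ and $\mu'$ have compact support in $(0,\infty)$. They may have atoms.

\subsubsection{The obstacles of a regular law}\label{regobs}

The derivative of $a\mapsto\pi F_\rho(a)+k_a(z)$ is $\pi f(a)-j(a,z)$, which has the sign of $\pi^2f^2-j^2$. By \eqref{jmono} and regularity, the latter increases on $(\ua,a_0)$ and decreases on $(a_0,\oa)$, at a rate bounded away from zero. It is Lipschitz in $z$ on horizontal strips, uniformly in $a$. Hence the extrema in \eqref{obstacles} are attained at unique points $a_\pm(z)$, which are Lipschitz on horizontal strips.

Put $y_1=\frac\pi2\inf f$, and fix $y_2$ with $4y_2^2>\alpha^2/\ua^2+\pi^2\sup f^2$. The sign of the derivative shows the following.
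\begin{itemize}
\item $a_+=\oa$ for $y<y_1$ and near $\gamma_{\oa}$. Similarly, $a_-=\ua$ for $y<y_1$ and near $\gamma_{\ua}$.
\item If $a_+(z)\neq\oa$, then $j(a_+(z),z)\geq\pi\inf f$. If $a_-(z)\neq\ua$, then $j(a_-(z),z)\geq\pi\inf f$.
\item $a_+=a_-=a_0$, and hence $\psi_+=\psi_-$, near $\{y\geq y_2\}$.
\end{itemize}
Consequently $\psi_+$ is locally $C^{1,1}$ off $\gamma_{\oa}$ and $\psi_-$ is locally $C^{1,1}$ off $\gamma_{\ua}$, with
\begin{equation}\label{gradobst}
w[\psi_\pm](z)=w_{a_\pm(z)}(z).
\end{equation}
On $\gamma_{\oa}$ we have $\psi_+=\pi-\pi\alpha/2>v_\mu$, while $\sigma_-$ vanishes near $\gamma_{\ua}$. Therefore $\tau^\pm$ have bounded densities and live in $\{y_1\leq y\leq y_2\}$. Off $\Gamma_\mu$, the function $v_\mu$ is then locally $W^{2,q}$ for all $q<\infty$, and it is harmonic for $y<y_1$.

By reflection in the real axis and Proposition \ref{energy} (b), $\xi_\mu$ is the restriction to $(0,\infty)$ of the function $-w[p_\mu]$, which is analytic in $\{x>0,\ |y|<y_1\}$. We keep the name $\xi_\mu$ for it. In that half-strip, $w=w[v_\mu]$ extends as
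\begin{equation}\label{wformula}
w(z)=\xi_\mu(z)+\frac\alpha z+\int\frac{d\mu(s)}{z+s}+\int\frac{d\mu(s)}{z-s}.
\end{equation}

\subsubsection{Behavior near the origin}

\begin{lemma}\label{origin}
There are constants $\Lambda,C$, depending only on $\rho$ and $\alpha$, with the following property. Let $c_\mu$ be the least $c\geq0$ such that $\int(s^2+c^2)^{-1/2}d\mu(s)\leq\Lambda$, and let $r_\mu(s)=\min\big(y_1,(s^2+c_\mu^2)^{1/2}\big)$. Then $\int r_\mu^{-1}d\mu\leq C$ and, for $s>0$,
\[
\frac{\xi_\mu(s)}s+|\xi_\mu'(s)|\leq\frac C{r_\mu(s)},\qquad
|\xi_\mu(s)-\xi_{\mu'}(s)|\leq\frac{C\,d_1(\mu,\mu')}{\min(r_\mu(s),r_{\mu'}(s))^2}.
\]
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $\Lambda^2y_1^2\geq1+(\pi+2\oa y_1)^2$. The first bound is clear. We claim that $(0,ic]\subset\Gamma_\mu$ if $c=c_\mu>0$. Note that $c\leq1/\Lambda$. Let $\zeta(z)=\sqrt{z^2+c^2}$, which maps $\C_+\setminus(0,ic]$ onto $\C_+$, and put
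\[
\underline v=k_0+\im q(\zeta(z)),\qquad q(\zeta)=-\int\log\Big(1-\frac\zeta{\sqrt{s^2+c^2}}\Big)d\mu(s)-\Lambda\zeta.
\]
By the definition of $c$, the Taylor coefficients of $q$ at $0$ are non-negative. At a point $iy$ of the slit, the two outward normal derivatives of $\im q\circ\zeta$ add up to $(q'(t)+q'(-t))y/t\geq0$, where $t=\sqrt{c^2-y^2}$. So $\underline v$ is subharmonic. It equals $-\pi\alpha/2$ on the slit, and it is at most $-\pi\alpha/2$ on the rest of the imaginary axis because $\arctan t\leq t$.

The boundary values of $\underline v$ on $\R$ are $\pi F_\mu$. On the line $y=y_1$,
\[
\underline v-k_0\leq\pi-\Lambda\sqrt{y_1^2-c^2}\leq-2\oa y_1\leq v_\mu-k_0.
\]
In the strip $0<y<y_1$, the function $v_\mu$ is harmonic where $\underline v>v_\mu$. The maximum principle gives $\underline v\leq v_\mu$, which proves the claim.

Thus $p_\mu$ is harmonic in $\{x>0,\ 0<y<y_1\}$ and vanishes on $\R_+$ and on $[0,ic_\mu]$. Odd reflections extend it harmonically to the disc of center $s$ and radius $r_\mu(s)$, where it is bounded by $2\oa|y|$. Interior estimates give the bound on $\xi_\mu'$. The bound on $\xi_\mu(s)/s$ follows from $\xi_\mu\leq2\oa$ if $s\geq c_\mu$, and from $\xi_\mu(0)=0$ if $s<c_\mu$.

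Finally, $|p_\mu-p_{\mu'}|\leq2\pi P|F_\mu-F_{\mu'}|$, by Proposition \ref{solution} (c) and the maximum principle for $b_\mu-b_{\mu'}$ in the first quadrant. On the disc of radius $r=\min(r_\mu(s),r_{\mu'}(s))$, the extended difference therefore has $L^1$ norm at most $Crd_1(\mu,\mu')$. Its gradient at the center is at most $Cr^{-3}$ times this norm.
\end{proof}

\subsubsection{Conservation laws}

For an integer $n\geq1$, set
\[
H(z,w)=w^2-\frac{\alpha^2}{z^2},\qquad\Theta_n(z,w)=\int_0^wH(z,\omega)^n\,d\omega.
\]

\begin{lemma}\label{conservation}
With $w$ as in \eqref{wformula} and a counterclockwise contour around $\Supp\mu$ in the half-strip,
\[
\frac1{2\pi i}\oint\Theta_n(z,w(z))\,dz=\int(2a)^{2n}\,d\rho(a).
\]
\end{lemma}

\begin{proof}
The polynomial $\Theta_n$ is homogeneous of degree $2n+1$ in $(w,1/z)$ and has real coefficients. Euler's relation gives
\begin{equation}\label{euler}
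2n\,\Theta_n\,dz=d\big(zwH^n-z\Theta_n\big)-zw\,d(H^n).
\end{equation}
We apply Stokes' theorem to the real form $\theta=\im\big(\Theta_n(z,w(z))dz\big)$, with $w=w[v_\mu]$.

\emph{Step 1 (The form is closed).} In each open quadrant,
\[
d(\Theta_n\,dz)=H^n\,dw\wedge dz=H^n\,\Delta v_\mu\,dx\wedge dy.
\]
At almost every point where $\Delta v_\mu\neq0$, the function $v_\mu$ touches an obstacle. The two gradients agree there, so $H=4a_\pm^2$ is real by \eqref{gradobst}. Hence $d\theta=0$ in each quadrant.

On the imaginary axis, $w$ is continuous off $\Gamma_\mu$. Near $\Gamma_\mu$, the function $v_\mu$ is the sum of a $C^1$ function and of a Lipschitz function which is harmonic off $\Gamma_\mu$. By Fatou's theorem, $w$ has one-sided limits almost everywhere on the axis, with real part $-\frac d{dy}v_\mu(iy)$. This derivative vanishes almost everywhere on $\Gamma_\mu$. There $z$, $w$ and $\Theta_n$ are purely imaginary, so $\theta$ vanishes along the axis from both sides. The contributions of the axis to Stokes' formula thus cancel.

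We integrate $\theta$ along the boundary of $[-L,L]\times[0,y_2]$, indented above $\Supp\mu$ and above the origin. The real segments contribute nothing, since $w$ is real there. By symmetry, the indentation above $\Supp\mu$ contributes $-\pi$ times the left-hand side of the lemma.

\emph{Step 2 (The origin).} Let $\alpha>0$. On $\gamma_{\ua}$ we have $\psi_-=-\pi\alpha/2$, so $v_\mu-k_0$ vanishes on both edges of each quadrant near $0$. By reflection, in each quadrant $w$ is $\pm\alpha/z$ plus an odd analytic function with real coefficients. Then $H$ and $zw$ are even and analytic. By \eqref{euler}, $\Theta_n\,dz$ has an even meromorphic primitive with real coefficients. This primitive is real on both axes, so the two quarter circles contribute nothing.

Let $\alpha=0$. Near the origin we have $\psi_-\leq v_\mu\leq b_\mu<\psi_+$, where $\psi_-$ and $b_\mu$ are Lipschitz and vanish on $\R$. Also $\nabla v_\mu$ is integrable near $0$, because $\tau_\mu$ has finite mass there. Extend $\psi_-,v_\mu,b_\mu$ by zero below the real axis. The proof of Proposition \ref{solution} (d) now applies in a disc centered at $0$. So $w$ is bounded, and the contribution of the indentation tends to zero with its radius.

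\emph{Step 3 (The three outer sides).} In the strip $0<y<y_2$, to the right of $\Supp\mu$, the function $\psi_+-v_\mu$ is non-negative, bounded and subharmonic, and it vanishes on both edges. It therefore tends to zero uniformly as $x\to+\infty$. Its Laplacian is bounded, so its gradient tends to zero as well. The same holds for $v_\mu-\psi_-$ as $x\to-\infty$.

Up to an error $o(1)$ as $L\to\infty$, we may thus replace $w$ by $w_{a(z)}(z)$, where $a=a_+$ on the right side, $a=a_0$ on the top and $a=a_-$ on the left side. Along this path, $a$ is Lipschitz and runs from $\oa$ to $\ua$, and $H=4a^2$. At almost every point where $da\neq0$, the value $a$ is an interior extremum in \eqref{obstacles} and a continuity point of $f$. At such a point
\[
\im(zw)=a\,j(a,z)=\pi af(a).
\]
The function $zwH^n-z\Theta_n$ is real at both ends of the path. By \eqref{euler}, the three sides contribute
\[
-\frac1{2n}\int_{\oa}^{\ua}\pi af(a)\,d\big((2a)^{2n}\big)=\pi\int(2a)^{2n}\,d\rho(a).
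\]
The sum of all contributions is zero, which proves the lemma.
\end{proof}

\subsection{Proofs of Lemmas \ref{eigen} and \ref{growth}}\label{deferred}

By \eqref{gradient} and Lemma \ref{origin}, for measures supported in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{taylor}
W(\mu')-W(\mu)=\int\xi_\mu(F_\mu-F_{\mu'})\,dx+O\big(d_1(\mu,\mu')^2\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{eigen}]
In \eqref{wformula}, write $w=R_\mu+\int(z-s)^{-1}d\mu(s)$. Evaluating Lemma \ref{conservation} for $n=1$ by residues gives
\[
\int\Big(R_\mu^2-\frac{\alpha^2}{s^2}\Big)d\mu+\iint\frac{R_\mu(s)-R_\mu(t)}{s-t}\,d\mu\,d\mu=4m_2(\rho).
\]
Here $R_\mu=\xi_\mu+\alpha/s+B$ with $B(s)=\int(s+t)^{-1}d\mu(t)$. We have
\[
\iint\frac{B(s)-B(t)}{s-t}\,d\mu\,d\mu=-\int B^2d\mu,\qquad 2\int\frac{B(s)}s\,d\mu=\Big(\int\frac{d\mu}s\Big)^2.
\]
So the terms without $\xi_\mu$ cancel, and there remains
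\begin{equation}\label{HJ}
\int\xi_\mu^2\,d\mu+2\alpha\int\frac{\xi_\mu(s)}s\,d\mu+2\iint\frac{s\xi_\mu(s)-t\xi_\mu(t)}{s^2-t^2}\,d\mu\,d\mu=4m_2(\rho).
\end{equation}

Let $\mu=\frac1N\sum_i\delta_{s_i}$ with all $s_i>0$, and write $\xi_i=\xi_\mu(s_i)$, $r_i=r_\mu(s_i)$. Note that $c_\mu$ is continuous in $(s_1,\ldots,s_N)$ and that $\sum_i1/r_i\leq CN$. By \eqref{taylor} and Lemma \ref{origin}, $W$ is locally $C^{1,1}$ in these variables, with
\[
\partial_iW=\frac{\xi_i}N,\qquad\sum_i|\partial_i^2W|\leq\frac CN\sum_i\Big(\frac1{r_i}+\frac1{Nr_i^2}\Big)\leq C'.
\]
The singular value decomposition has Jacobian $\prod_is_i^{2(M-N)+1}\prod_{i<l}(s_i^2-s_l^2)^2$. On the open set of matrices with distinct positive singular values, we therefore have almost everywhere
\[
\frac{\Delta\Phi}{N^3\Phi}=\frac1N\sum_i\xi_i^2+\frac1N\sum_i\partial_i^2W+\frac{2(M-N)+1}{N^2}\sum_i\frac{\xi_i}{s_i}+\frac2{N^2}\sum_{i\neq l}\frac{s_i\xi_i-s_l\xi_l}{s_i^2-s_l^2}.
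\]
Compare this with \eqref{HJ}, whose diagonal terms add up to $N^{-2}\sum_i(\xi_\mu'(s_i)+\xi_i/s_i)$. By Lemma \ref{origin}, the difference is $O(N^{-1}+|M/N-1-\alpha|)$, uniformly in $X$.

The remaining matrices form a closed semialgebraic set of codimension at least two. Such a set can be removed by cutoffs whose gradients tend to zero in $L^1_{\rm loc}$. Since $\Phi$ is locally Lipschitz, it does not contribute to the distribution $\Delta\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $\mu$ have a smooth density with compact support in $(0,\infty)$, and consider $T_*\mu$ as $T\to\infty$. On its support, \eqref{wformula} gives $w(x+i0)=\xi_{T_*\mu}(x)+O(1/T)$, and $-\frac1\pi\im w(x+i0)$ is the density of $T_*\mu$. Collapsing the contour in Lemma \ref{conservation} onto the support yields
\[
\int\xi_{T_*\mu}(Ts)^{2n}\,d\mu(s)=\int(2a)^{2n}\,d\rho(a)+O(1/T),\qquad n\geq1.
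\]
As $0\leq\xi_{T_*\mu}\leq2\oa$, the law of $\frac12\xi_{T_*\mu}(Ts)$ under $\mu$ converges to $\rho$. By \eqref{taylor} and the rearrangement inequality,
\[
\frac d{dT}W(T_*\mu)=\int s\,\xi_{T_*\mu}(Ts)\,d\mu(s)\leq2\langle\rho,\mu\rangle+o(1).
\]
Hence $\limsup_TW(T_*\mu)/T\leq2\langle\rho,\mu\rangle$. The functions $\mu\mapsto W(T_*\mu)/T$ and $\mu\mapsto2\langle\rho,\mu\rangle$ are all $2\oa$-Lipschitz for $d_1$. So this bound holds uniformly on the compact set $\{m_2\leq1\}$. This proves the lemma for laws with a large second moment, and $W$ is bounded on the other ones.
\end{proof}

\subsection{Approximation}\label{approx}

We now complete the proof of Theorem \ref{identification}. Let $\rho$ be any $\alpha$-unimodal law, and extend $f$ by zero. For small $\eps>0$ we build $\rho^\eps$ as follows.
\begin{enumerate}
\item On $J=[a_0-\eps,a_0+\eps]$, replace $\rho$ by the constant density $\max\big(f(a_0+\eps),\rho(J)/(2\eps)\big)$.
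\item On the resulting support, add the density $\eps(1+a)$ to the left of $a_0-\eps$ and the density $\eps(\oa+1-a)$ to its right.
\item Translate to the right by $2\eps$, and cut off the excess mass at the right end.
\end{enumerate}
The excess mass tends to zero, since $\eps f(a_0+\eps)\leq\int_{a_0}^{a_0+\eps}f$. The translation preserves the monotonicity conditions, since $(a+2\eps)^{-2}-a^{-2}$ is increasing. So $\rho^\eps$ is regular. As $\eps\to0$ it converges to $\rho$, its support stays bounded, and its mode tends to $a_0$. The ranges in \eqref{obstacles} may be enlarged to $[0,a_0]$ and $[a_0,\infty)$, and it follows that $\psi_\pm^\eps\to\psi_\pm$ locally uniformly.

Fix $\mu$ with compact support in $(0,\infty)$. By Proposition \ref{solution} (d), the solutions $v_\mu^\eps$ are precompact for locally uniform convergence. Any limit lies in $\K$ and inherits the subharmonicity and superharmonicity conditions. It has the right boundary values by Proposition \ref{solution} (b). By uniqueness, $v_\mu^\eps\to v_\mu$, and hence $\tau_\mu^\eps\to\tau_\mu$ vaguely in $\C_+$. The same holds for $\mu_0$.

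To pass to the limit in \eqref{Eformula}, observe that
\[
|u_\mu^\eps(z)|\leq\frac{Cy}{1+|z|^2}
\]
by Proposition \ref{solution} (b), (c) and \eqref{sigmamu}. The measures $\lambda^\eps=|\tau_\mu^\eps|+|\tau_0^\eps|$ have uniformly bounded Green potentials. Evaluating these at $ir$ gives $\int_{r\leq|z|\leq2r}y\,d\lambda^\eps\leq Cr$. The regions $|z|<1/L$ and $|z|>L$ thus contribute $O(1/L)$ to \eqref{Eformula}. On the region between them, $\lambda^\eps$ has bounded mass, by the balayage bounds in \eqref{sigmabounds}--\eqref{sigmamu}, and the integrand vanishes uniformly as $y\to0$.

It follows that $E^\eps(\mu)\to E(\mu)$. By \eqref{lipS} and the regular case,
\[
S(\rho,\mu)-S(\rho,\mu_0)=\lim_{\eps\to0}\big(W^\eps(\mu)-W^\eps(\mu_0)\big)=W(\mu)-W(\mu_0).
\]
Both sides are continuous for $d_1$, and $S(\rho,\delta_0)=0$. This ends the proof of Theorem \ref{identification}. \qed

\section{Proof of Theorem \ref{nogo}}\label{sec:nogo}

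\begin{proof}[Proof of Theorem \ref{nogo} {\rm(a)}]
Suppose that $\I_\rho-I_2$ is concave on $\mathcal C$. By \eqref{rateS} and continuity, $S(\rho,\cdot)$ is convex on compactly supported laws. For such laws,
\[
\lim_{T\to\infty}S(\rho,T_*\mu)/T=2\langle\rho,\mu\rangle.
\]
Indeed, the upper bound is von Neumann's trace inequality. For the lower bound, take $\beta=2$ and ordered diagonal matrices, and restrict to $\|U-1\|\leq\eps$, $\|V-1\|\leq\eps$. This event has probability at least $(c\eps)^{M^2+N^2}$.

So $\langle\rho,\cdot\rangle$ is convex. Testing this at $\delta_0$ and $\delta_1$ gives $\int_{1/2}^1Q_\rho\leq\frac12\int_0^1Q_\rho$. Since $Q_\rho$ is non-decreasing, it is constant, and $\rho$ is a point mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo} {\rm(b)}]
Suppose that $\I_\rho-\frac12(I+I_2)$ is convex on $\mathcal C$, and let $T$ be large. On laws having $2T$ as a median, $\langle\rho,\mu\rangle=\int(2s+|s-2T|)d\mu$ is affine. By \eqref{rateS} and continuity, the function
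\[
\Sigma(\mu)=S(\rho,\mu)+\frac12\iint\log(s+t)\,d\mu\,d\mu-2\langle\rho,\mu\rangle
\]
is then concave on such laws with compact support in $(0,\infty)$. We estimate it at two points and at their midpoint.

If $a\geq1$ and $\nu$ has compact support in $[1,\infty)$, then $h_\nu(iy)\leq y$. So the solution of the obstacle problem for the law $\delta_a$ is $h_\nu-2ay$, and $R_\nu=2a$. Theorem \ref{identification} and \eqref{gradient} give the formula of Br\'ezin and Gross \cite{BrG},
\begin{equation}\label{BG}
S(\delta_a,\nu)=2a\,m_1(\nu)-\frac12\iint\log(s+t)\,d\nu\,d\nu+C_a.
\end{equation}
Since $S(\rho,\delta_{2T})=S(\delta_1,(2T)_*\rho)$, we obtain $\Sigma(\delta_{2T})=O(1)$.

Next let $\rho'=(\sqrt T)_*\rho$, let $\nu^*$ be the zero of $\I_{\rho'}$, and let $\mu'=(\sqrt T)_*\nu^*$. As $\|Z\|\to2$, the law $\nu^*$ gives mass $1/2$ to each of the intervals of radius $2$ around $\sqrt T$ and $3\sqrt T$. Hence $I_2(\nu^*)\geq-\frac34\log T-C$. From $\I_{\rho'}(\nu^*)=0$ and \eqref{rateS},
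\[
S(\rho,\mu')=S(\rho',\nu^*)\geq2\langle\rho,\mu'\rangle+I_2(\nu^*)-c_0.
\]
Thus $\Sigma(\mu')\geq-\frac14\log T-C$, and concavity gives
\begin{equation}\label{lower}
\Sigma\big(\tfrac12(\delta_{2T}+\mu')\big)\geq-\tfrac18\log T-C.
\end{equation}

In this midpoint, move the two halves of the atom at $2T$ to $2T\pm1$. This changes $\Sigma$ by $O(1)$. Write the new law as $\nu=\frac12(\nu_1+\nu_2)$, where $\nu_1$ and $\nu_2$ are its normalized lower and upper halves. For $\beta=2$ and $M=N$, the spherical integral of matrices with singular values $a_i$ and $s_i$ equals
\[
N^{-N(N-1)}\prod_{n<N}n!^2\ \frac{\det[I_0(2Na_is_l)]_{i,l=1}^N}{\prod_{i<l}(a_l^2-a_i^2)(s_l^2-s_i^2)},
\]
where $I_0$ is the modified Bessel function, see \cite[Section 3.2]{ZZ}. The prefactor is $e^{O(N^2)}$. For increasing $a_i$ and $s_i$, the matrix is totally positive, by the power series of $I_0$ and the Cauchy--Binet formula. Its determinant is therefore at most the product of the determinants of its two diagonal blocks of size $N/2$ \cite[Chapter 1]{Pin}. Letting $N\to\infty$ along even integers, we get
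\[
S(\rho,\nu)\leq\frac14S(\delta_2,\nu_1)+\frac14S(\delta_6,\nu_2)-\frac14\iint\log|s^2-t^2|\,d\nu_1(s)d\nu_2(t)+C.
\]
The double integral is $\frac74\log T+O(1)$. Moreover $m_1(\nu_1)+3m_1(\nu_2)=2\langle\rho,\nu\rangle$. With \eqref{BG}, this yields
\[
\Sigma(\nu)\leq\Big(-\frac14-\frac7{16}+\frac12\Big)\log T+C=-\frac3{16}\log T+C,
\]
which contradicts \eqref{lower} for large $T$.
\end{proof}

\end{document}
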